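\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\hi}{\overline{\theta}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vex}{vex}

\title{Robust Experimentation When Distortions Are Not Observed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
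\maketitle

\begin{abstract}
A decision maker (DM) with multiplier preferences divides her time between a safe arm and an arm whose Brownian returns are distorted by nature. \citet{P} shows that a cut-off rule is optimal when the unknown return rate takes two values and the DM observes all past distortions. We drop both assumptions. With two rates, we solve the game for every degree of concealment of the distortions. The unique optimal strategy is still a cut-off rule, but nature now jams the DM's learning, and the threshold solves a nonlinear free-boundary problem. It is strictly above the known threshold, by a factor that can be arbitrarily large, and we enclose it between closed-form bounds. For an arbitrary prior with bounded support, the game has a saddle point and the DM follows an index rule. The cut-off theorem itself does not extend that far: with three rates, there can be an open set of priors at which no stopping rule is optimal.
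\end{abstract}

\noindent\textit{JEL classification:} C61; C73; D81; D83

\noindent\textit{Keywords:} Model uncertainty; Bandit problem; Signal jamming; Optimal stopping

\section{Introduction}

A firm that pilots a new product treats each week's sales both as revenue and as evidence. Suppose that it distrusts its model of the noise in these sales. A favorable location may flatter a poor product, and a supply problem may hide a good one. Nobody will tell the firm afterwards which of these occurred. It therefore has two things to fear: low revenue, and evidence that leads it to the wrong decision.

\citet{P} introduced a model of such a decision, combining the Brownian bandit of \citet{BH} with the multiplier preferences of \citet{HS01}. One arm pays a known rate $r$. The other pays an unknown rate $\theta\in\{\lo,\hi\}$ plus noise, and nature distorts the drift of the noise at an entropy cost. The main result is that the DM explores until her belief falls to an explicit threshold $\bar p$ (Theorems 10 and 12 and equation (5.4) of the arXiv version). The DM in that model observes nature's past moves. She can subtract them from her data, so ambiguity acts as a fixed fee on the uncertain arm and does not affect learning. Section 3.3 of that paper argues that this assumption is inessential. We show that it changes the answer, and we solve the problem without it.

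\subsection{Summary of results}

We let a fraction $\rho\in[0,1]$ of the noise be subject to distortions that the DM never sees. The case $\rho=0$ is the model of \citet{P}, and $\rho=1$ is the same model with the observability assumption removed.

Theorem \ref{thm:main} solves the game with two return rates for every $\rho>0$. Nature shades the good rate down and the bad rate up, which makes them harder to tell apart. The DM has a unique optimal strategy, which is to explore until the worst-case posterior falls to a threshold $p^*$. We have no closed form for $p^*$, but Proposition \ref{prop:cs} gives its comparative statics and shows that
\[
\max\{\bar p,p_J\}<p^*<\hat p<\bar p+p_J ,
\]
where $p_J$ and $\hat p$ are roots of explicit quadratics. For the parameters used in the figures of \citet{P}, the threshold rises from about $0.32$ to about $0.60$.

We then ask whether the theorem holds for every prior. Theorem \ref{thm:index} shows that, for any prior with bounded support, the game has a saddle point and optimal play follows an index. The DM explores at full intensity when the index exceeds $r$ and does not explore when it is below $r$. One would expect that she can simply quit when the index reaches $r$. Theorem \ref{thm:pause} shows that this is false already with three return rates. At an open set of priors, every optimal strategy must sometimes slow down or pause without quitting. Thus the stopping-rule conclusion needs no observability assumption, but it does need a restriction on the prior.

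\subsection{Related literature and organization of the paper}

Robust bandits in discrete time are studied by \citet{CD}, \citet{KL}, \citet{Li} and \citet{CT}. \citet{EJ} and \citet{ACM} study sequential learning with an ambiguous prior, and the latter find randomized stopping. In our model the prior is unambiguous and the likelihood is in doubt. The criterion is an average of multiplier utilities over $\theta$, as in \citet{Lanzani}; see \citet{HS07} for robust control with hidden states. That the least favorable distributions move the hypotheses toward each other goes back to \citet{Huber}. \citet{FZP} characterize such distributions for sequential tests in discrete time.

Our game has incomplete information on one side. From \citet{AM} we take two ideas: protecting the uninformed player state by state, and the martingale argument behind Proposition \ref{prop:vex}. \citet{CR} develop this theory for diffusions. Manipulation of a Brownian signal by an informed player appears in \citet{AS} and, closest to us, in \citet{EGMSW}. The latter study a non-zero-sum stopping game in which one of two types can raise the drift at a linear cost. They obtain a cut-off equilibrium in which manipulation peaks at the cut-off, and they find that patience obstructs learning. Both features have counterparts here. Our game is zero-sum, all types distort, and the DM's rule is a guarantee against every distortion. Finally, we use the link between multiplier preferences and quadratic backward equations found by \citet{Skiadas}.

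Section \ref{sec:ex} gives a two-period example and Section \ref{sec:model} the model. Sections \ref{sec:dp} and \ref{sec:cs} treat two return rates, and Section \ref{sec:gen} general priors. Section \ref{sec:end} concludes. All proofs are in the appendix.

\section{Two-period example}\label{sec:ex}

In the first period the DM receives $\theta+g^\theta+\epsilon$, where $\epsilon$ is standard normal and $\theta\in\{\lo,\hi\}$ has mean $m$. Nature chooses the distortion $g^\theta$ and pays the penalty $C(g^\theta)^2$. In the second period the DM takes either $\theta$ or a safe return $r\in(\lo,\hi)$. Her second-period value $W(d)$ increases with the distance $d$ between the two possible means of the signal.

If the distortion is disclosed, the DM subtracts it, and nature's best choice is the constant $-1/(2C)$. Suppose instead that the DM knows nature's strategy but does not see its move. Any strategy can be written as $g^\theta=\bar g-j(\theta-m)$, and the total payoff is
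\[
m+\bar g+C\bar g^2+Cj^2\Var(\theta)+W\big(|1-j|(\hi-\lo)\big).
\]
The level $\bar g$ is chosen as before. The new instrument $j$ has zero marginal cost at $j=0$ and reduces $W$ at first order, so nature always uses it. Setting $j=1$ destroys all information at the finite cost $C\Var(\theta)$. This caps the value of experimentation, however precise the signal is.

\section{Experimentation model}\label{sec:model}

At each time the DM devotes a share $\mu_t\in[0,1]$ of her resources to the ambiguous arm. The two arms return
\[
\d y_{1,t}=(1-\mu_t)r\,\d t,\qquad \d y_{2,t}=\mu_t\theta\,\d t+\sigma\sqrt{\mu_t}\,\d B_t .
\]
The rate $\theta$ has a prior $\pi$ on a compact set $\Theta\subset\R$, with mean $m(\pi)$ and variance $\Var(\pi)$. We write $\ip{\pi}{\phi}=\int\phi\,\d\pi$.

\subsection{Disclosed and concealed distortions}

Nature adds a drift $h$ to $B$, and the DM's payoff is
\begin{equation}\label{eq:payoff}
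\E^h\int_0^\infty\delta e^{-\delta t}\Big[(1-\mu_t)r+\mu_t\theta+\sigma\sqrt{\mu_t}\,h_t+\frac{\alpha}{2\delta}h_t^2\Big]\d t .
\end{equation}
The last term is $\alpha$ times the discounted relative entropy, so a small $\alpha$ means strong ambiguity aversion. As in Definition 1 of \citet{P}, the drift may depend on $\theta$ as well as on the past.

We regard $B$ as the sum of two independent Brownian motions with variances $1-\rho$ and $\rho$, to which nature adds drifts $h^o$ and $h^c$. Then $h=h^o+h^c$, and in the entropy term $h^2$ becomes $(h^o)^2/(1-\rho)+(h^c)^2/\rho$. A component with zero variance is absent. The DM observes her returns and the past of $h^o$, but never $h^c$. We take $\rho>0$ unless we say otherwise, and define
\begin{equation}\label{eq:const}
\kappa:=\frac{\sigma^2\delta}{2\alpha},\qquad c:=r+\kappa,\qquad C:=\frac1{4\rho\kappa}.
\end{equation}

\subsection{Reducing the payoff function}

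We use the standard formulation in which an arm runs on its own clock \citep{Mandelbaum}. The clock of the ambiguous arm reads $s=\int_0^t\mu_u\,\d u$. On this clock its cumulative return $X_s$ has volatility $\sigma$ and drift $\theta+\sigma k^o_s+\sigma k^c_s$, where $h^o=\sqrt\mu\,k^o$ and $h^c=\sqrt\mu\,k^c$.

Let $I_s$ be the calendar time given to the safe arm before the clock passes $s$. Returns at clock time $s$ are discounted by $e^{-\delta s}F_s$, where $F_s:=e^{-\delta I_s}$. An allocation strategy is therefore the same thing as a nonincreasing process $F$. It is constant while the DM explores at full intensity, it decreases when she slows down or pauses, and it drops to zero when she quits.

The DM can form the corrected signal $Y_s:=X_s-\sigma\int_0^sk^o_u\,\d u+2\rho\kappa s$, whose drift is $a_s:=\theta+\sigma k_s^c+2\rho\kappa$. The disclosed distortion does not affect $Y$. Against a strategy based on $Y$, nature's best choice of $k^o$ is the constant $-(1-\rho)\sigma\delta/\alpha$. Against this constant, every strategy of the DM is based on $Y$. So we may fix $k^o$ at this value. Completing the square in \eqref{eq:payoff}, the flow payoff in excess of $r$, per unit of clock time, becomes
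\[
\theta-c+C(a_s-\theta)^2 .
\]
In words, the DM pays the fee $\kappa$, and nature can make the rate $\theta$ look like $a$ at a quadratic cost. At $\rho=0$ this cost is infinite, so $a\equiv\theta$. From now on $t$ denotes clock time.

\subsection{Weak formulation}

Let $\Q$ be the law on path space under which $Y/\sigma$ is a standard Brownian motion, with its usual filtration $(\mathcal G_t)$.

\begin{definition}[Strategy spaces]
A strategy of the DM is an adapted, right-continuous, nonincreasing process $F$ with values in $[0,1]$. It is a \emph{stopping rule} if $F_t=1_{\{t<\tau\}}$ for a stopping time $\tau\le\infty$. A \emph{model} is a nonnegative $\Q$-martingale $L$ with $L_0=1$, written as $\d L_t=\sigma^{-2}L_ta_t\,\d Y_t$, such that $\E^\Q\int_0^\infty e^{-\delta t}L_ta_t^2\,\d t<\infty$. A strategy of nature is a jointly measurable family $(L^\theta)_{\theta\in\Theta}$ of models for which this quantity is $\pi$-integrable.
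\end{definition}

On every finite horizon a model is the density of a law under which $Y$ has drift $a$. We denote a model by its drift and the expectation by $\E^a$. Only these finite-horizon laws are used. Every bounded progressive drift defines a model. Set
\[
J_\theta(F,a):=\E^a\int_0^\infty\delta e^{-\delta t}F_t\big[\theta-c+C(a_t-\theta)^2\big]\d t,\qquad U_\theta(F):=\inf_aJ_\theta(F,a).
\]
For a strategy $a=(a^\theta)$ of nature, let $J_\pi(F,a):=\int J_\theta(F,a^\theta)\,\pi(\d\theta)$. The DM's value is $r+V(\pi)$, where
\[
V(\pi):=\sup_F\inf_aJ_\pi(F,a).
\]
With $\tau_l:=\inf\{t:F_t\le l\}$ we have $F_t=\int_0^11_{\{t<\tau_l\}}\d l$, and so
\begin{equation}\label{eq:layer}
J_\pi(F,a)=\int_0^1J_\pi(\tau_l,a)\,\d l .
\end{equation}
Finally, the flow payoff when every type displays the same drift $m(\pi)$ is
\[
f(\pi):=m(\pi)-c+C\Var(\pi).
\]

\begin{lemma}\label{lem:basic}
The number $U_\theta(F)$ lies between $0$ and $\theta-c$, and it is Lipschitz in $\theta\in\Theta$, uniformly in $F$. Moreover $V(\pi)=\sup_F\ip{\pi}{U(F)}$. The function $V$ is convex and weakly continuous, and $(m-c)^+\le V\le f^+$.
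\end{lemma}

\section{Dynamic programming analysis}\label{sec:dp}

In this section and the next, $\Theta=\{\lo,\hi\}$ with $\lo\le r\le\hi$ and $\Delta:=\hi-\lo>0$. A belief is the probability $p$ of $\hi$. We write $v(p):=r+V(p)$, $w:=p(1-p)$ and $\Phi:=\Delta^2w^2/\sigma^2$. Three parameters determine the threshold:
\[
\eta:=\frac{c-\lo}{\Delta},\qquad \beta:=\frac{2\delta\sigma^2}{\Delta^2},\qquad b:=\frac{4\rho\kappa}{\Delta}.
\]
If $\eta\ge1$, then $V\equiv0$ by Lemma \ref{lem:basic}. So we assume $\eta<1$, as \citet{P} does.

We first derive the Bellman equation informally. If nature displays the drifts $\theta-j(\theta-m(p))$, it pays $Cj^2\Delta^2w$, and the variance of the belief is reduced to $(1-j)^2\Phi$. Minimizing $Cj^2\Delta^2w+(1-j)^2\Phi v''/(2\delta)$ over $j$ suggests
\begin{equation}\label{eq:hjb}
v(p)=\max\left\{r,\ m(p)-\kappa+\frac1{2\delta}\,\frac{\Phi(p)v''(p)}{1+\frac\rho\alpha\,p(1-p)v''(p)}\right\}.
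\end{equation}
At $\rho=0$ this is the equation of \citet{P}. For $\rho>0$ the value of information is bounded, however large $v''$ is. In terms of $u:=(v-m+\kappa)/\Delta$, value matching and smooth pasting lead to the free-boundary problem
\begin{equation}\label{eq:fb}
u''=\frac{\beta u}{w(w-bu)}\ \text{ on }[p^*,1),\qquad u(p^*)=\eta-p^*,\quad u'(p^*)=-1,\quad u(1)=0 .
\end{equation}
A solution is a pair $p^*\in(0,\eta)$ and $u\in C^2([p^*,1))\cap C([p^*,1])$, with $u>0$ and $bu<w$ on $[p^*,1)$.

\begin{lemma}\label{lem:fb}
For all $\beta>0$, $b\ge0$ and $\eta\in(0,1)$, problem \eqref{eq:fb} has exactly one solution. Its threshold $p^*$ is strictly increasing in each of $\beta$, $b$ and $\eta$.
\end{lemma}

Define the \emph{jamming intensity} by $j(p):=bu(p)/w\in(0,1)$ for $p\in[p^*,1)$, and $j(p):=j(p^*)$ for $p<p^*$.

\begin{theorem}\label{thm:main}
Let $\rho\in(0,1]$ and $p_0\in(0,1)$, and let $(p^*,u)$ solve \eqref{eq:fb}.
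\begin{enumerate}
\item The value function is $v=r$ on $[0,p^*]$ and $v=m-\kappa+\Delta u$ on $[p^*,1]$. It is convex and continuously differentiable, and it solves \eqref{eq:hjb} on $(0,1)\setminus\{p^*\}$.
\item An optimal strategy of nature is
\begin{equation}\label{eq:worst}
a_t^\theta=\theta-j(p_t)\big(\theta-m(p_t)\big),
\end{equation}
where $p_t$ is the Bayesian posterior under this strategy.
\item The DM has a unique optimal strategy. She explores at full intensity until $\tau^*:=\inf\{t:p_t\le p^*\}$ and then takes the safe arm forever. Together with \eqref{eq:worst}, this is a saddle point.
\item Until $\tau^*$, the score $\xi_t:=\log\frac{p_t}{1-p_t}+\frac\rho\alpha v'(p_t)$ satisfies
\begin{equation}\label{eq:score}
\d\xi_t=\frac{\Delta}{\sigma^2}\Big[\d Y_t-\frac{\hi+\lo}2\,\d t+2\rho\kappa\,u'(p_t)\,\d t\Big].
\end{equation}
\end{enumerate}
\end{theorem}

The score is a strictly increasing function of $p_t$. The DM can therefore compute it from her own data, whatever nature actually does. Her rule is a one-sided sequential probability ratio test with a bounded correction to the drift.

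In the original variables, the worst-case distortion is
\[
h^*=-\frac{\sigma\delta}{\alpha}-\frac{j(p)}{\sigma}\big(\theta-m(p)\big).
\]
The first term is the distortion found by \citet{P}. The second has conditional mean zero and serves only to slow down learning. Since $h^*$ is bounded, the theorem also holds when nature is restricted to bounded drifts.

\section{Properties of the threshold and comparative statics}\label{sec:cs}

For $\beta,b\ge0$, not both zero, let $P(\beta,b)$ be the unique root in $(0,\eta)$ of the quadratic equation
\begin{equation}\label{eq:quad}
p(1-p)=b(\eta-p)+\frac{\beta(\eta-p)^2}{\eta(1-\eta)} .
\end{equation}
The threshold of \citet{P} is
\[
\bar p=P(\beta,0)=\frac{(\lambda-1)\eta}{\lambda-\eta},\qquad\text{where }\lambda>1\text{ solves }\lambda(\lambda-1)=\beta .
\]
The belief $p_J:=P(0,b)$ is the zero of $f$. Below it, nature can deter exploration by jamming the signal completely. Let $\hat p:=P(\beta,b)$.

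\begin{proposition}\label{prop:cs}
Let $\rho\in(0,1]$.
\begin{enumerate}
\item The threshold $p^*$ is strictly increasing in $\rho$, $1/\alpha$, $r$, $\sigma$ and $\delta$.
\item The jamming intensity $j$ is strictly decreasing on $[p^*,1)$.
\item $\max\{\bar p,p_J\}<p^*<\hat p<\bar p+p_J$.
\end{enumerate}
\end{proposition}

The bounds in (iii) determine $p^*$ within a factor of two for all parameters, and they close up at both extremes. As $\rho\to0$, we recover $p^*\to\bar p$. As $\sigma^2\delta\to0$ with $\kappa$ fixed, we get $p^*\to p_J>0$ while $\bar p\to0$. Hence $p^*/\bar p$ is unbounded. At beliefs in $(\bar p,p^*]$ the threshold $\bar p$ recommends exploration, yet by Theorem \ref{thm:main}(iii) any exploration has a worst-case payoff strictly below $r$.

For example, take the parameters of \citet{P}: $r=0.2$, $\lo=0$, $\hi=1$, $\delta=0.9$, $\sigma=0.4$ and $\alpha=0.14$. Then $\bar p\approx0.321$, whereas for $\rho=1$ part (iii) gives $0.597<p^*<0.607$.

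\section{General priors}\label{sec:gen}

We return to an arbitrary compact set $\Theta$. Showing the dependence on the safe rate, define the \emph{robust index}
\[
\Gamma(\pi):=\inf\{r\in\R:V(\pi;r)=0\}.
\]

\begin{theorem}\label{thm:index}
Let $\rho\in(0,1]$, and let $\pi$ be any prior on $\Theta$.
\begin{enumerate}
\item The game has a saddle point.
\item $V(\pi)>0$ if and only if $\Gamma(\pi)>r$. The index is quasi-convex, and
\[
m(\pi)-\kappa\le\Gamma(\pi)\le m(\pi)-\kappa+\frac{\Var(\pi)}{4\rho\kappa}.
\]
If $\pi'$ has a positive nondecreasing density with respect to $\pi$, then $\Gamma(\pi')\ge\Gamma(\pi)$.
\item Let $(F,a)$ be any saddle point, and let $\pi_t$ be the posterior under $a$. Almost surely under $a$, the measure $-\d F$ (with $F_{0-}=1$) is carried by $\{t:\Gamma(\pi_t)\le r\}$, and $F_t=0$ whenever $\Gamma(\pi_t)<r$.
\end{enumerate}
\end{theorem}

So the DM explores at full intensity while the index exceeds $r$, and she never explores when it is below $r$. The next result computes the value up to an explicit error. Let $\vex f^+(\pi)$ be the infimum of $\E f^+(\tilde\pi)$ over random beliefs $\tilde\pi$ with mean $\pi$.

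\begin{proposition}\label{prop:vex}
For every prior $\pi$,
\[
\vex f^+(\pi)-C\sigma\sqrt{2\delta\Var(\pi)}\ \le\ V(\pi)\ \le\ \vex f^+(\pi).
\]
\end{proposition}

The error vanishes as $\sigma^2\delta\to0$ with $\kappa$ fixed. In this limit the DM learns only what nature chooses to reveal.

Theorem \ref{thm:index} leaves open what the DM does when the index equals $r$. With two return rates she quits. With three, it may be that no rule of this kind is optimal, even if it depends on the whole history.

\begin{theorem}\label{thm:pause}
Let $\rho\in(0,1]$, $\Theta=\{1,-1,-3\}$, $\kappa=3/(8\rho)$ and $r=-\kappa$. Suppose that $\sigma^2\delta$ is sufficiently small, with $\alpha=\sigma^2\delta/(2\kappa)$. Then there is a nonempty open set of priors at which no stopping rule is optimal.
\end{theorem}

The intuition is as follows. A stopping rule can wind down the DM's exposure only by reacting to the data, which nature can manipulate. With two rates, one reaction coefficient is enough to balance the two types. With three it is not. A pause scales down the continuation payoffs of all types without consulting the data. By \eqref{eq:layer}, quitting at random with an unambiguous coin would serve the same purpose.

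\section{Concluding remarks}\label{sec:end}

When distortions are disclosed, ambiguity is a fee on the uncertain arm. When any part of them is concealed, it also caps the value of information. With two return rates the cut-off rule survives, with a higher threshold. With general priors an index rule survives, but the DM may have to pause at the threshold. We have treated a single ambiguous arm and no outside source of information. We do not know whether an index policy is optimal with several ambiguous arms and concealed distortions.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:basic}}

We always have $J_\theta(F,a)\ge\min\{0,\theta-c\}$, and the drift $a\equiv\theta$ gives at most $\max\{0,\theta-c\}$. For fixed $F$ and $a$, the function $J_\theta(F,a)-C\theta^2$ is concave in $\theta\in\R$. Hence $U_\theta(F)-C\theta^2$ is concave. It is locally bounded uniformly in $F$, so it is Lipschitz on $\Theta$ uniformly in $F$.

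The payoff depends on a model only through $(L,La,La^2)$, which lies in the separable space $L^1(e^{-\delta t}\d t\otimes\Q)^3$. So there is a countable set $\mathcal A_0$ of models such that
\[
U_\theta(F)=\inf_{a\in\mathcal A_0}J_\theta(F,a)\qquad\text{for all $\theta$ and $F$.}
\]
Let nature use, for each $\theta$, the best of the first $n$ members of $\mathcal A_0$. Monotone convergence gives $\inf_aJ_\pi(F,a)=\ip{\pi}{U(F)}$. Convexity and continuity of $V$ follow. The strategies $F\equiv0$ and $F\equiv1$ give the lower bound on $V$, and the drift $a^\theta\equiv m(\pi)$ gives the upper bound.\qed

\subsection{Proof of Lemma \ref{lem:fb}}

\emph{Existence.} For $b=0$, the solution has $p^*=\bar p$, and $u$ is a multiple of $p^{1-\lambda}(1-p)^\lambda$. Let $b>0$. We remove the singularity at $bu=w$ by a change of the independent variable. Consider the smooth system
\begin{equation}\label{eq:sys}
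\dot x=1-bg,\qquad \dot q=\beta g,\qquad \dot g=(1-bg)\big(q-(1-2p)g\big),\qquad p=\frac{e^x}{1+e^x},
\end{equation}
where a dot denotes $\d/\d\xi$. The plane $\{bg=1\}$ and the line $\{q=g=0\}$ are invariant. For $s\in[p_J,\eta]$, start at $\xi=\log\frac s{1-s}$ from
\[
x=\log\frac{s}{1-s},\qquad q=-1,\qquad g=\frac{\eta-s}{s(1-s)} .
\]
Call $s$ \emph{low} if $q$ is positive at some $\xi$ up to which $g>0$. Call $s$ \emph{high} if $g$ is negative at some $\xi$ up to which $q<0$. These two sets are disjoint and relatively open. The point $p_J$ is low, because there $g\equiv1/b$. The point $\eta$ is high, because there $g=0$ and $\dot g=-1$ initially. So some $p^*\in(p_J,\eta)$ is neither.

Consider the solution starting from $p^*$. It has $bg<1$ by invariance, and it cannot leave the region $\{q<0<g\}$. Indeed, an exit with $q=0<g$ would make $p^*$ low, an exit with $g=0>q$ would make it high, and the invariant line cannot be reached. Thus $-1\le q<0<g<1/b$, and the solution is global. Moreover
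\begin{equation}\label{eq:xi}
\xi=x+\frac b\beta(1+q),
\end{equation}
so $p$ increases to $1$. Put $u:=wg$. Since $\dot p=w(1-bg)$, we get $\dot u=q\dot p$. As a function of $p$, therefore, $u'=q$ and $u''=\beta g/(w(1-bg))$. Also $u\to0$ as $p\to1$. This solves \eqref{eq:fb}.

\emph{Uniqueness and monotonicity.} We use the following fact.

\begin{quote}
$(*)$ Let $d\in C^2([p_1,1))\cap C([p_1,1])$ satisfy $d(p_1)\ge0$, $d'(p_1)\ge0$, $d(1)=0$ and $d''\ge Kd$, where $K\ge0$ is continuous on $[p_1,1)$. Then $d\equiv0$.
\end{quote}
To see this, iterate the inequality $d(p)\ge\int_{p_1}^p(p-s)K(s)d(s)\,\d s$, which gives $d\ge0$. So $d$ is convex and nondecreasing, and $d(1)=0$ forces $d\equiv0$.

Let $(p^*,u)$ and $(\tilde p,\tilde u)$ be solutions for parameters $(\beta,b,\eta)\le(\tilde\beta,\tilde b,\tilde\eta)$, and suppose that $\tilde p\le p^*$. The function $\tilde u$ is strictly convex and tangent to $\tilde\eta-p$ at $\tilde p$. Hence $d:=\tilde u-u$ has $d(p^*)\ge0$ and $d'(p^*)\ge0$. The right side of the equation in \eqref{eq:fb} is strictly increasing in $u$, $\beta$ and $b$, so $d''\ge Kd$ for a continuous $K\ge0$. By $(*)$, $d\equiv0$. Now $d'(p^*)=0$ gives $\tilde p=p^*$, then $d(p^*)=0$ gives $\tilde\eta=\eta$, and $d''=0$ gives $(\tilde\beta,\tilde b)=(\beta,b)$. This proves both claims.\qed

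\subsection{Proof of Theorem \ref{thm:main}}

Let $\hat V:=0$ on $[0,p^*]$ and $\hat V:=\Delta(u+p-\eta)$ on $[p^*,1]$. This function is convex and $C^1$, it is positive on $(p^*,1]$, and $r+\hat V$ solves \eqref{eq:hjb} on $(0,1)\setminus\{p^*\}$. We show that each player can guarantee $\hat V(p_0)$. We use the solution $(x,q,g)$ of \eqref{eq:sys} constructed above, for which $j=bg$.

\emph{Step 1: the DM's guarantee.} Assume $p_0>p^*$, since otherwise stopping at once guarantees $\hat V(p_0)=0$. The function $q(\xi)$ is bounded and Lipschitz. So \eqref{eq:score}, with $u'(p_t)$ read as $q(\xi_t)$, has a unique strong solution under $\Q$, started from the score of $p_0$ and run until the time $\tau^\circ$ at which $p(\xi_t)=p^*$.

Label the types $\lo$ and $\hi$ by $i=0$ and $i=1$. As functions of $\xi$, define
\[
e_i:=i-p,\qquad z_i:=e_ig,\qquad u_i:=u+e_iq,\qquad R_i:=\Delta(u_i+i-\eta).
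\]
Both $R_i$ are bounded and vanish at $p^*$, and $pR_1+(1-p)R_0=\hat V(p)$. Note that $w+e_i(1-2p)=e_i^2$ and $(2i-1)e_i=e_i^2+w$. From \eqref{eq:sys} we obtain
\[
\dot u_i=\beta z_i,\qquad \dot z_i=(1-bg)(e_iq-e_i^2g),
\]
and consequently
\begin{equation}\label{eq:id}
\dot z_i+(2i-1+bq)z_i-bz_i^2=e_iq+wg=u_i .
\end{equation}

Let type $i$ use any model, and write its drift as $a=\lo+\Delta\hat a$. The generator of $\xi$ is
\[
\frac\delta\beta\big[\partial_\xi^2+(2\hat a-1+bq)\partial_\xi\big],
\]
and the flow payoff is $\Delta[i-\eta+(\hat a-i)^2/b]$. By It\^o's formula and \eqref{eq:id}, the sum of $e^{-\delta t}R_i(\xi_t)$ and the accumulated discounted payoff has drift
\[
\delta e^{-\delta t}\Delta\Big[\dot z_i+(2\hat a-1+bq)z_i-u_i+\frac{(\hat a-i)^2}{b}\Big]
=\delta e^{-\delta t}\,\frac\Delta b\,(\hat a-i+bz_i)^2\ \ge0 .
\]
Its stochastic integral has a bounded integrand. So stopping at $\tau^\circ$ yields at least $R_i(\xi_0)$ against type $i$, and at least $\hat V(p_0)$ on average.

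\emph{Step 2: nature's guarantee.} Under $\Q$, consider the equation for log-odds
\begin{equation}\label{eq:filter}
\d x_t=\frac{\Delta}{\sigma^2}(1-j)\Big[\d Y_t-\frac{\hi+\lo}{2}\,\d t+\frac{j\Delta}{2}(1-2p_t)\,\d t\Big],\qquad j=j(p_t).
\end{equation}
Its coefficients are bounded and Lipschitz in $x$, because $\d g/\d x=q-(1-2p)g$ is bounded. So it has a unique strong solution, which defines the bounded drifts \eqref{eq:worst}. The right side of \eqref{eq:filter} is the increment of the log-likelihood ratio of these two drifts. Hence $p_t$ is their Bayesian posterior, and
\[
\d p_t=\frac\Delta\sigma(1-j)w\,\d\bar B_t
\]
for an innovation Brownian motion $\bar B$. The conditional expected flow payoff is $\Delta[p-\eta+j^2w/b]$.

Apply It\^o's formula to $\hat V$, which is $C^1$ and piecewise $C^2$. The sum of $e^{-\delta t}\hat V(p_t)$ and the accumulated expected payoff has drift $\delta e^{-\delta t}\Delta D(p_t)$. For $p>p^*$,
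\[
D=\frac{(1-j)^2w^2u''}{\beta}-u+\frac{j^2w}b=(1-j)u-u+ju=0 .
\]
For $p<p^*$ we have $D=p-\eta+j(p^*)^2w/b$. This is negative, because
\[
\frac{j(p^*)^2}{b}<\frac{j(p^*)}b=\frac{\eta-p^*}{p^*(1-p^*)}<\frac{\eta-p}{w}.
\]
Therefore every stopping time $\tau$ satisfies
\begin{equation}\label{eq:upper}
J_{p_0}(\tau,a)=\hat V(p_0)-\E^a\big[e^{-\delta\tau}\hat V(p_\tau)\big]+\E^a\int_0^\tau\delta e^{-\delta t}\Delta D(p_t)\,\d t\ \le\ \hat V(p_0).
\end{equation}
By \eqref{eq:layer}, the bound holds for every $F$. Together with Step 1, this proves (i) and (ii).

\emph{Step 3: the optimal strategy.} We have $\dot x=1-j$ and $\ddot x=-b(1-j)(q-(1-2p)g)$. It\^o's formula then shows that $x(\xi_t)$ solves \eqref{eq:filter} until $\tau^\circ$. Hence $p(\xi_t)=p_t$ and $\tau^\circ=\tau^*$. Since $b/\beta=\rho\Delta/\alpha$ and $v'=\Delta(1+q)$, part (iv) follows from \eqref{eq:xi}.

Any optimal $F$ is a best reply to \eqref{eq:worst}. So equality holds in \eqref{eq:upper} at $\tau_l$ for almost every $l$. Equality requires $p_{\tau_l}\le p^*$ when $\tau_l$ is finite, and thus $\tau_l\ge\tau^*$. It also requires that no time be spent below $p^*$ before $\tau_l$. The diffusion $p_t$ is nondegenerate at $p^*$, so it goes below $p^*$ immediately after $\tau^*$, and thus $\tau_l\le\tau^*$. Hence $F_t=1_{\{t<\tau^*\}}$.\qed

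\subsection{Proof of Proposition \ref{prop:cs}}

Part (i) follows from Lemma \ref{lem:fb}. For (ii), convexity and $u(1)=0$ give $q\le-u/(1-p)=-pg$. Hence $\d g/\d x=q-(1-2p)g\le-(1-p)g<0$.

For (iii), monotonicity in $b$ gives $p^*>\bar p$, and the construction gives $p^*>p_J$. Write \eqref{eq:quad} as $A_1(p)+A_2(p)=1$, where
\[
A_1(p):=\frac{b(\eta-p)}{w},\qquad A_2(p):=\frac{\beta(\eta-p)^2}{\eta(1-\eta)w}.
\]
Both $pA_1(p)$ and $pA_2(p)$ are strictly decreasing on $(0,\eta)$, and hence so are $A_1$ and $A_2$.

Let $\beta^*:=\beta/(1-j(p^*))$. By (ii), $u''<\beta^*u/w^2$ on $(p^*,1)$. Let $\tilde u$ solve \eqref{eq:fb} with parameters $(\beta^*,0,\eta)$, so that its threshold is $P(\beta^*,0)$. If this threshold were at most $p^*$, then $d:=\tilde u-u$ would satisfy the hypotheses of $(*)$ with $d''>\beta^*d/w^2$ on $(p^*,1)$. This is impossible. So $p^*<P(\beta^*,0)$, which means $A_2(p^*)>1-j(p^*)$. Since $j(p^*)=A_1(p^*)$, we conclude that $p^*<\hat p$.

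Finally, $\hat p$ exceeds both $p_J$ and $\bar p$, so
\[
\hat p=\hat pA_1(\hat p)+\hat pA_2(\hat p)<p_JA_1(p_J)+\bar pA_2(\bar p)=p_J+\bar p .\eqno\qed
\]

\subsection{Proof of Theorem \ref{thm:index}}

\emph{Part (i).} The DM's strategies form a convex, weak$^*$ compact subset of $L^\infty(e^{-\delta t}\d t\otimes\Q)$ \citep{BC77}. The payoff $J_\pi(\cdot,a)$ is linear and weak$^*$ continuous on this set.

Let $\Lambda^\theta$ be the model with constant drift $\theta$. For a nonnegative martingale $L$ with $L_0=1$ and drift $a$, and a bounded stopping time $\varsigma$, the entropy identity of \citet{Follmer} states that
\[
\E^\Q\big[L_\varsigma\log(L_\varsigma/\Lambda^\theta_\varsigma)\big]=\frac1{2\sigma^2}\,\E^a\int_0^\varsigma(a_t-\theta)^2\,\d t .
\]
By Fubini's theorem,
\begin{equation}\label{eq:ent}
J_\theta(\tau,a)=\int_0^\infty\delta e^{-\delta t}\,\E^\Q\Big[(\theta-c)1_{\{t<\tau\}}L_t+2C\delta\sigma^2L_{t\wedge\tau}\log\frac{L_{t\wedge\tau}}{\Lambda^\theta_{t\wedge\tau}}\Big]\d t .
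\end{equation}
With \eqref{eq:layer}, this shows that nature's strategies form a convex set of densities, on which $J_\pi(F,\cdot)$ is convex.

The minimax theorem of \citet{Fan} applies to a real function that is continuous and concave in a variable from a compact convex set, and convex in a variable from a convex set. It gives
\[
V(\pi)=\max_F\inf_aJ_\pi(F,a)=\inf_a\max_FJ_\pi(F,a).
\]

Take a minimizing sequence $L^n$ for the last infimum. Its payoffs against $\tau=\infty$ are bounded, so by \eqref{eq:ent} its relative entropies are bounded on each finite horizon. The densities $L^n_T$ are therefore uniformly integrable under $\pi\otimes\Q$. Along a subsequence they converge weakly in $L^1$ for every integer $T$, and the limits define a family of nonnegative martingales $L$ with $L_0=1$. Then $L^n_{t\wedge\tau}\to L_{t\wedge\tau}$ weakly for all $t$ and $\tau$. Relative entropy is weakly lower semicontinuous, so Fatou's lemma in \eqref{eq:ent} gives $J_\pi(\tau,L)\le V(\pi)$ for every $\tau$. The case $\tau=\infty$ shows that $L$ is a strategy of nature, and by \eqref{eq:layer} it is optimal.

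\emph{Part (ii).} The function $V(\pi;r)$ is continuous and nonincreasing in $r$, so it vanishes exactly for $r\ge\Gamma(\pi)$. Quasi-convexity and the bounds follow from Lemma \ref{lem:basic}. Let $\ell=\d\pi'/\d\pi$, extended to a positive nondecreasing function on $\R$. By Lemma \ref{lem:basic}, $(\ell(\theta)-\ell(c))U_\theta(F)\ge0$. Hence $V(\pi')\ge\ell(c)V(\pi)$ for every $r$.

\emph{Part (iii).} By Lemma \ref{lem:basic}, there are strategies $F^1,F^2,\dots$ whose payoff functions $U(F^n)$ are dense, in the uniform norm, among all $U(F)$. By the strong Markov property under $\Q$, the continuation of a strategy after a bounded stopping time is again a strategy, for almost every history.

Since $F$ is a best reply to $a$, so is $\tau_l$ for almost every $l$. Suppose that $\tau_l<\infty$ and $V(\pi_{\tau_l})>0$ with positive probability. Then, for some $n$ and $T$, the event $\{\tau_l\le T,\ \ip{\pi_{\tau_l}}{U(F^n)}>0\}$ has positive probability. The DM gains by continuing with $F^n$ on this event, a contradiction. So $\Gamma(\pi_{\tau_l})\le r$ whenever $\tau_l<\infty$. This proves the first claim, because $-\d F$ is the image of Lebesgue measure under $l\mapsto\tau_l$.

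Next let $\varsigma$ be a bounded stopping time. On $\{F_\varsigma>0\}$, let $F^{(\varsigma)}:=F_{\varsigma+\cdot}/F_\varsigma$ be the continuation strategy. The continuation of $a^\theta$ attains $U_\theta(F^{(\varsigma)})$ almost surely. Otherwise nature would gain by switching to a fixed member of $\mathcal A_0$ on an event of positive probability. So the DM's normalized continuation payoff is $\ip{\pi_\varsigma}{U(F^{(\varsigma)})}$. She cannot gain by switching to any $F_\varsigma F^n$, and hence
\begin{equation}\label{eq:cont}
\ip{\pi_\varsigma}{U(F^{(\varsigma)})}=V(\pi_\varsigma)\qquad\text{almost surely on }\{F_\varsigma>0\}.
\end{equation}

Now consider a belief $\nu$ with $r':=\Gamma(\nu)<r$, and a strategy $G$ with $G_0=1$. Let $a'$ be nature's optimal strategy for the prior $\nu$ and the safe rate $r'$. At the safe rate $r$,
\[
\ip{\nu}{U(G)}\le J_\nu(G,a')\le-(r-r')\,\E^{a'}\int_0^\infty\delta e^{-\delta t}G_t\,\d t<0 .
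\]
Since $V\ge0$, equation \eqref{eq:cont} implies that $\Gamma(\pi_\varsigma)\ge r$ almost surely on $\{F_\varsigma>0\}$. The optional section theorem gives this for all times simultaneously.\qed

\subsection{Proof of Proposition \ref{prop:vex}}

The upper bound follows from $V\le f^+$ and Jensen's inequality. For the lower bound, let $a$ be optimal for nature, with posterior $\pi_t$. Let $\gamma_t$ be the covariance of $\theta$ and $a_t^\theta$ conditional on $\mathcal G_t$. The filtering equation \citep[Theorem 8.1]{LS} reads $\d m(\pi_t)=\sigma^{-1}\gamma_t\,\d\bar B_t$. Hence $\E^a\int_0^\infty\gamma_t^2\,\d t\le\sigma^2\Var(\pi)$.

The conditional mean of $(a_t^\theta-\theta)^2$ is at least $\Var(\pi_t)-2\gamma_t$. So the conditional expected flow payoff is at least $f(\pi_t)-2C\gamma_t$. Let $\tau:=\inf\{t:f(\pi_t)\le0\}$. Then
\[
V(\pi)\ge J_\pi(\tau,a)\ge\int_0^\infty\delta e^{-\delta t}\,\E^af^+(\pi_{t\wedge\tau})\,\d t-2C\,\E^a\int_0^\infty\delta e^{-\delta t}|\gamma_t|\,\d t .
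\]
The first term is at least $\vex f^+(\pi)$, because $\pi_{t\wedge\tau}$ has mean $\pi$. By the Cauchy--Schwarz inequality, the term subtracted is at most $2C\sqrt{\delta/2}\,\sigma\sqrt{\Var(\pi)}$.\qed

\subsection{Proof of Theorem \ref{thm:pause}}

Here $c=0$ and $C=2/3$. We list probabilities in the order $\theta=1,-1,-3$. The plan is to show that an optimal stopping rule would, after some histories, guarantee a positive payoff at a belief $\pi'$ whose value is zero.

\emph{Step 1: a point on the stopping boundary.} Let
\[
\pi':=(\tfrac14,\tfrac34,0),\qquad\pi'':=(\tfrac14,0,\tfrac34),\qquad\pi^\circ:=\tfrac12(\pi'+\pi'').
\]
Direct computation gives
\[
f(p,1-p,0)=\tfrac13(4p-1)(3-2p),\qquad f(p,0,1-p)=\tfrac13(4p-1)(9-8p).
\]
So $V$ vanishes at $\pi'$ and $\pi''$, and by convexity at $\pi^\circ$. Since $f$ is concave, $f^+(\pi)\ge(4\pi(1)-1)/3$ for all $\pi$. Proposition \ref{prop:vex} then gives
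\begin{equation}\label{eq:chord}
V(\pi)\ge\tfrac13\big(4\pi(1)-1\big)-C\sigma\sqrt{8\delta}.
\end{equation}

For $\pi$ with full support, put
\[
\chi^2(\pi):=\sum_\theta\frac{\pi'(\theta)^2}{\pi(\theta)}-1,\qquad H(\pi):=m(\pi')-m(\pi)-\sqrt{\chi^2(\pi)f^+(\pi)/C}.
\]
At $\pi^\circ$ we have $m=-5/4$, $f=3/8$ and $\chi^2=3/4$, while $m(\pi')=-1/2$. Thus $H(\pi^\circ)=3/4-\sqrt{27}/8>1/10$. Fix a compact neighborhood $\mathcal N$ of $\pi^\circ$ in the open simplex on which $H\ge1/20$. It does not depend on $\sigma$ or $\delta$.

Among the beliefs proportional to $\pi^\circ(\theta)e^{x\theta}$ with $x\ge0$, let $\pi^*$ be the one with the largest $x$ such that $V=0$. The weight on $\theta=1$ is strictly increasing in $x$. So by \eqref{eq:chord}, $\pi^*$ lies in the interior of $\mathcal N$ when $\sigma^2\delta$ is small. Fix such $\sigma$ and $\delta$.

Let $\pi^{x,z}$ be the belief proportional to $\pi^*(\theta)e^{x\theta+z\theta^2}$. These coordinates cover the open simplex. The set $\mathcal S:=\{(x,z):V(\pi^{x,z})=0\}$ is closed and does not meet the ray $\{x>0,\ z=0\}$.

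\emph{Step 2: continuation payoffs of an optimal stopping rule.} Suppose that a stopping rule $\tau$ is optimal at a prior $\pi_0$ with full support. With an optimal strategy $a$ of nature, it forms a saddle point.

For each $\theta$, consider the backward equation under $\Q$
\begin{equation}\label{eq:bsde}
\d U_t^\theta=\delta\big[U^\theta_t-\theta+C(\zeta_t^\theta)^2\big]\d t+2C\delta\,\zeta_t^\theta\,(\d Y_t-\theta\,\d t)\qquad(t<\tau),
\end{equation}
with $U^\theta=\zeta^\theta=0$ from time $\tau$ on. Its generator is linear and strictly monotone in $U$ and is a quadratic polynomial in $\zeta$. For such a generator and any stopping time $\tau\le\infty$, Theorem 3.3 of \citet{BC08} provides a solution with $U^\theta$ bounded and continuous and with $\E^\Q\int_0^t(\zeta^\theta_s)^2\d s<\infty$ for all $t$.

Let $T_n:=n\wedge\inf\{t:\int_0^t(\zeta_s^\theta)^2\d s\ge n\}$. For any model $\tilde a$, It\^o's formula up to $T_n\wedge\tau$ and a passage to the limit give
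\begin{equation}\label{eq:square}
J_\theta(\tau,\tilde a)=U_0^\theta+C\,\E^{\tilde a}\int_0^\tau\delta e^{-\delta t}(\tilde a_t-\theta+\zeta^\theta_t)^2\,\d t .
\end{equation}
The lower bound $U_0^\theta$ is approached by the models $a^n:=\theta-\zeta^\theta1_{[0,T_n]}$. Indeed, the formula up to $T_n\wedge\tau$ bounds $\E^{a^n}\int_0^{T_n}e^{-\delta t}(\zeta_t^\theta)^2\d t$ uniformly in $n$. Hence $\E^{a^n}e^{-\delta T_n}\to0$, and $J_\theta(\tau,a^n)\to U_0^\theta$.

So $U_0^\theta=U_\theta(\tau)$. The same argument after time $t$ shows that $U_t^\theta$ is the guaranteed payoff of the continuation rule. Each $a^\theta$ is a best reply to $\tau$, so \eqref{eq:square} gives $a^\theta=\theta-\zeta^\theta$ before $\tau$, as long as $L^\theta>0$. Since $\zeta^\theta$ is locally square integrable under $\Q$, the density $L^\theta$ does not reach zero by time $t\wedge\tau$. Null sets up to that time are therefore the same under $a$ and $\Q$. By \eqref{eq:cont} and continuity, $\Q$-almost surely and for all finite $t\le\tau$,
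\begin{equation}\label{eq:sub}
\ip{\pi_t}{U_t}=V(\pi_t),\qquad \ip{\nu}{U_t}\le V(\nu)\ \text{ for every belief }\nu .
\end{equation}
By Lemma \ref{lem:basic}, $U^1_t\in[0,1]$, $U_t^{-1}\in[-1,0]$ and $U_t^{-3}\in[-3,0]$. Also, by \eqref{eq:sub},
\begin{equation}\label{eq:N}
N_t:=\ip{\pi'}{U_t}\le V(\pi')=0 .
\end{equation}

\emph{Step 3: the volatility of $N$.} By \eqref{eq:sub}, $\ip{\pi_s}{U_t-U_s}\le0$ for $s\le t\le\tau$. Passing to the limit in Riemann sums, the It\^o integral $\int\ip{\pi_t}{\d U_t}$ is nonincreasing. Its martingale part therefore vanishes and its drift is nonpositive. By \eqref{eq:bsde}, for almost every $t<\tau$,
\[
\ip{\pi_t}{\zeta_t}=0,\qquad V(\pi_t)-m(\pi_t)+C\ip{\pi_t}{\zeta_t^2}-2C\ip{\pi_t}{\theta\zeta_t}\le0 .
\]
Since $V\ge0$, the vector $\omega_t:=\zeta_t-\theta+m(\pi_t)$ satisfies
\[
\ip{\pi_t}{\omega_t}=0,\qquad \ip{\pi_t}{\omega_t^2}\le f(\pi_t)/C .
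\]
The Cauchy--Schwarz inequality gives $|\ip{\pi'}{\omega_t}|\le\sqrt{\chi^2(\pi_t)f(\pi_t)/C}$, so $\ip{\pi'}{\zeta_t}\ge H(\pi_t)$. Thus, while $t<\tau$ and $\pi_t\in\mathcal N$, the vector $\zeta_t$ is bounded and
\begin{equation}\label{eq:dN}
\d N_t=2C\delta\,\ip{\pi'}{\zeta_t}\,\d Y_t+O(1)\,\d t,\qquad \ip{\pi'}{\zeta_t}\ge\tfrac1{20}.
\end{equation}
Here and below, $O(1)$ is a process bounded by a constant that depends only on the fixed parameters.

\emph{Step 4: a state with additive noise.} For $t\le\tau$, define $x_t$ and $z_t$ by
\begin{equation}\label{eq:psi}
\log\frac{\pi_t(\theta)}{\pi^*(\theta)}+\frac\rho\alpha U_t^\theta=x_t\theta+z_t\theta^2+(\text{a term independent of }\theta).
\end{equation}
Recall that $\rho/\alpha=1/(2C\delta\sigma^2)$, that $\pi_t(\theta)$ is proportional to $\pi_0(\theta)L_t^\theta$, and that
\[
\sigma^2\,\d\log L^\theta=(\theta-\zeta^\theta)\,\d Y-\tfrac12(\theta-\zeta^\theta)^2\,\d t .
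\]
When we add \eqref{eq:bsde}, all terms in $\zeta$ cancel:
\[
\sigma^2\,\d\Big(\log L^\theta+\frac\rho\alpha U^\theta\Big)=\theta\,\d Y+\Big[\frac{U^\theta-\theta}{2C}-\frac{\theta^2}2\Big]\d t .
\]
Taking first and second differences in $\theta$, we get
\begin{equation}\label{eq:xz}
\sigma^2\d x_t=\d Y_t+O(1)\,\d t,\qquad
8\sigma^2\frac{\d z_t}{\d t}=\tfrac34\big(U^1_t-2U^{-1}_t+U^{-3}_t\big)-4\in\big[-\tfrac{25}4,-\tfrac74\big].
\end{equation}

We need two more properties of this state. First, if $\tau<\infty$, then $U_\tau=0$, and \eqref{eq:sub} gives $(x_\tau,z_\tau)\in\mathcal S$.

Second, $(\pi_t,U_t)$ is uniformly close to $(\pi^*,0)$ when $(x_t,z_t)$ is close to the origin. Indeed, \eqref{eq:sub} gives $\ip{\pi_t-\pi^*}{U_t}\ge0$. Pair \eqref{eq:psi} with $\pi_t-\pi^*$ and use Pinsker's inequality to get
\[
\|\pi_t-\pi^*\|_1^2\le\ip{\pi_t-\pi^*}{\log(\pi_t/\pi^*)}\le\|\pi_t-\pi^*\|_1\,(3|x_t|+9|z_t|).
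\]
So $\pi_t$ is close to $\pi^*$. By \eqref{eq:psi}, the differences between the coordinates of $U_t$ are then small. Since $U_t^1\ge0\ge U_t^{-1}$, the vector $U_t$ is itself small.

\emph{Step 5: the choice of prior.} If $\pi_0=\pi^{x,z}$, then $(x_0,z_0)$ differs from $(x,z)$ by a bounded amount. Choose $\bar z$ so large that $|z-\bar z|<1$ implies $0<z_0<2\bar z$. By \eqref{eq:xz}, there is a constant $t_0$ such that $z_t$ reaches zero by time $t_0$ unless the DM stops first.

Since $V\ge m$, there is $\bar x\ge1$ such that $\mathcal S$ contains no point with $x>\bar x$ and $0\le z\le2\bar z$. We take as our open set the priors $\pi^{x,z}$ with $|z-\bar z|<1$ and $x$ sufficiently large. On the event $A:=\{\sup_{t\le t_0}|Y_t|\le1\}$, equation \eqref{eq:xz} then keeps $x_t$ above $\bar x$ until $t_0\wedge\tau$. So on $A$ the DM cannot stop while $z_t\ge0$.

Let $\varsigma$ be the first time that $z_t=0$. Since $\Q(A)>0$, there is a constant $\bar X$ such that the event
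\[
A':=\{\varsigma<\tau,\ \varsigma\le t_0,\ 1\le x_\varsigma\le\bar X\}\in\mathcal G_\varsigma
\]
has positive probability.

\emph{Step 6: the contradiction.} By Step 4, we can fix $\epsilon_2\in(0,1)$ such that $\pi_t\in\mathcal N$ whenever $|x_t|,|z_t|\le2\epsilon_2$. Put $G:=C\delta\sigma^2\epsilon_2/20$. Then fix $\epsilon_1\in(0,\epsilon_2/2)$ such that $|N_t|\le G/2$ whenever $|x_t|,|z_t|\le\epsilon_1$.

On $A'$, starting at time $\varsigma$, give $Y$ the drift $-M$ until $x_t$ reaches $\epsilon_1$, and then the drift $+M$ until $x_t$ reaches $\epsilon_2$. Use drift zero at all other times, and from $\tau\wedge(\varsigma+1)$ on. The resulting law is equivalent to $\Q$ on finite horizons, so \eqref{eq:N}, \eqref{eq:dN} and \eqref{eq:xz} remain valid.

Let $M\to\infty$. Over a time interval of length $O(1/M)$, bounded drift terms and Brownian integrals with bounded integrands tend to zero uniformly in probability. So, with conditional probability tending to one given $A'$, the following hold.

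By \eqref{eq:xz}, the state stays within $o(1)$ of the segment $[\epsilon_1,\bar X]\times\{0\}$. This segment is at a positive distance from $\mathcal S$, so both legs are completed before $\tau$, in time $O(1/M)$. At the start of the second leg, $N\ge-G/2$. During that leg $\pi_t\in\mathcal N$, and its duration is $(\sigma^2(\epsilon_2-\epsilon_1)+o(1))/M$. By \eqref{eq:dN}, the process $N$ rises during it by at least
\[
2C\delta\cdot\tfrac1{20}\cdot\sigma^2(\epsilon_2-\epsilon_1)-o(1)\ \ge\ G-o(1).
\]
For large $M$, therefore, $N$ becomes positive before $\tau$ with positive probability. This contradicts \eqref{eq:N}.\qed

\end{document}
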